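\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\bcp{\mathbb C\mathbb P}
\def\cpb{\overline{\mathbb C\mathbb P^2}}
\def\OO{\mathcal O}
\def\yy{\mathcal Y}
\def\ro{\mathring{r}}
\def\wt{\widetilde}

\begin{document}

\title{Double Covers and Normalized Ricci Flows on Four-Manifolds with Finite Cyclic Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a $4$-manifold carries a non-singular solution of the normalized Ricci flow depends on its smooth structure. For each $d>1$, Ishida and {\c S}uvaina found topological $4$-manifolds with fundamental group $\ZZ_d$ on which one smooth structure carries such a solution and infinitely many others do not, and they described the universal covers. We give a short proof of their theorem. All the examples are obtained from two explicit branched double covers, and no result on the geography of symplectic $4$-manifolds is needed.
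\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented smooth $4$-manifold. For a metric $g$ on $M$, write $s$ for the scalar curvature and $\bar s$ for its mean value. The normalized Ricci flow is the volume-preserving equation
\[
\frac{\partial g}{\partial t}=-2Ric_g+\frac{\bar s}{2}\,g .
\]
We are concerned with the following class of solutions, which goes back to Hamilton \cite{ham}.

\begin{defn}
A solution $g(t)$ is non-singular if it is defined for all $t\geq0$ and its curvature tensor is bounded on $M\times[0,\infty)$.
\end{defn}

An Einstein metric is a fixed point of the flow, so it gives a non-singular solution. The statement below also involves the Yamabe invariant
\[
\yy(M)=\sup_g\ \inf_{u>0}\ \frac{\int_M(6|du|^2+su^2)\,d\mu_g}{\big(\int_M u^4\,d\mu_g\big)^{1/2}},
\]
the Euler characteristic $\chi$ and the signature $\tau$. For any $M$ we put $c_1^2=2\chi+3\tau$ and $\chi_h=(\chi+\tau)/4$, so that $\tau=c_1^2-8\chi_h$. The universal cover of $M$ is denoted by $\wt M$.

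The aim of this article is a simpler proof of the following result of Ishida and {\c S}uvaina \cite[Theorem A]{is}.

\begin{main}\label{main-A}
Let $d\geq2$. There are closed oriented smooth $4$-manifolds $X_i$ and $Z_{i,j}$, $i,j\in\NN$, with fundamental group $\ZZ_d$, such that the $X_i$ are pairwise non-homeomorphic and the following hold for every $i$.
\begin{itemize}
\item[1.] The manifolds $X_i,Z_{i,1},Z_{i,2},\dots$ are all homeomorphic and pairwise non-diffeomorphic.
\item[2.] $X_i$ has $\yy<0$ and $2\chi>3|\tau|$, and it carries a non-singular solution.
\item[3.] Each $Z_{i,j}$ has $\yy<0$ and $2\chi>3|\tau|$, and it carries no non-singular solution.
\item[4.] Each $\wt{Z_{i,j}}$ is diffeomorphic to $b^+(\wt{X_i})\,\bcp^2\#\,b^-(\wt{X_i})\,\cpb$.
\item[5.] $\wt{X_i}$ is not diffeomorphic to $\wt{Z_{i,j}}$, whereas $\wt{X_i}\#\bcp^2$ is diffeomorphic to $\wt{Z_{i,j}}\#\bcp^2$.
\end{itemize}
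\end{main}

The proof in \cite{is} follows {\c S}uvaina's proof of the analogue for Einstein metrics \cite{suv}, which develops an idea of Kotschick \cite{kot}. One compares a K\"ahler--Einstein surface $X$ with $V\#Y_d\#k\cpb$. Here $Y_d$ is a rational homology sphere, and $V$ is simply connected with $\chi_h(V)=\chi_h(X)$ and $c_1^2(V)>\frac32c_1^2(X)$. We keep this scheme.

The difficulty is to produce $X$ and infinitely many $V$. In \cite{is,suv}, $X$ is a quotient of a bi-cyclic cover of the quadric. The manifolds $V$ have positive signature and are supplied by the geography theorem of Braungardt and Kotschick \cite{bk}. That theorem fills a region of the $(\chi_h,c_1^2)$-plane by iterated symplectic sums of elliptic surfaces, of a manifold of Gompf, and of Lefschetz fibrations near the line $c_1^2=9\chi_h$.

We use neither construction. Our $X$ and $V$ are both double covers of algebraic surfaces, with $c_1^2/\chi_h$ near $4$ and near $8$ respectively, and one divisibility condition makes their values of $\chi_h$ agree. A double cover splits as a fibre sum of two equal pieces. This single splitting gives the fundamental groups, the $w_2$-types, the infinitely many smooth structures and the description of the universal covers. Symplectic topology, manifolds of positive signature and the convergence of the K\"ahler--Ricci flow play no role.

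The individual tools are not ours. Mandelbaum and Moishezon \cite{man,mm} showed how to decompose surfaces of high degree by combining such splittings with Wall's theorem. Our $V$ is one of Catanese's bidouble covers \cite{cat}, and iterated covers with $c_1^2/\chi_h$ between $4$ and $8$ appear in \cite{bk}. We vary the smooth structure by the rim surgery of Fintushel and Stern \cite{fs-rim}; for related results on decomposing knot surgeries, see \cite{bay}. What we add is the choice of the two surfaces and the observation that one splitting suffices for the whole theorem.

\section{An obstruction to non-singular solutions}

Let $b^+(M)\geq2$. By a \emph{basic class} we mean the real first Chern class of a spin$^c$ structure with non-zero Seiberg--Witten invariant. We use the following standard facts.
\begin{itemize}
\item[(a)] \cite{wit,mor} The basic classes form a finite set, which is preserved by orientation-preserving diffeomorphisms. Each satisfies $a^2\geq c_1^2(M)$. If one exists, $M$ has no metric of positive scalar curvature. If $M$ is a complex surface with ample canonical class $K$, the basic classes are $\pm K$.
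\item[(b)] \cite{kmt,fs-blow} Let $a$ be a basic class of $M$ and $Y$ a rational homology $4$-sphere. Then $a\pm e$ are basic classes of $M\#Y\#k\cpb$, where $e$ is the sum of the $k$ exceptional classes.
\item[(c)] (LeBrun \cite{leb1}, \cite[Proposition 3.1]{leb2}) Let $a$ be a basic class, $g$ any metric, and $a^+$ the self-dual part of $a$. Then
\[
\int s^2d\mu\geq32\pi^2(a^+)^2,\qquad
\frac1{4\pi^2}\int\Big(2|W^+|^2+\frac{s^2}{24}\Big)d\mu\geq\frac23(a^+)^2 .
\]
\end{itemize}

The two results of this section are due to Fang, Zhang and Zhang \cite{fzz} and to Ishida \cite{ish}. We include the proofs, which are short because we do not need the borderline case treated in \cite{is}. The trace-free Ricci tensor is denoted by $\ro$.

\begin{lem}\label{flow}
Suppose that $\yy(M)<0$, and let $g(t)$, $t\geq 0$, be a solution with uniformly bounded scalar curvature. Then $\int_0^\infty\!\int_M|\ro|^2d\mu\,dt<\infty$.
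\end{lem}

\begin{proof}
Rescale the metric and the time so that the volume is $1$. Let $|s|\leq C$ and put $\sigma(t)=\min_Ms$. Since $\int u^2\leq(\int u^4)^{1/2}$, the definition of $\yy$ gives $\min(\sigma,0)\leq\yy(M)$. Hence $\sigma\leq\yy(M)<0$. Along the flow,
\[
\partial_ts=\Delta s+2|\ro|^2+\tfrac12s(s-\bar s),\qquad \partial_t\,d\mu=(\bar s-s)\,d\mu .
\]
Evaluating the first equation at a minimum point, we see that the locally Lipschitz function $\sigma$ satisfies, for almost every $t$,
\[
\sigma'\geq\tfrac12\sigma(\sigma-\bar s)\geq\tfrac12|\yy(M)|\,(\bar s-\sigma)\geq 0 .
\]
As $\sigma$ is bounded, $\int_0^\infty(\bar s-\sigma)\,dt<\infty$. Next, differentiating $\bar s=\int s\,d\mu$ gives
\[
2\int|\ro|^2d\mu=\bar s\,'+\frac12\int(s-\bar s)^2d\mu
\leq\bar s\,'+\frac12\int(s-\sigma)^2d\mu\leq\bar s\,'+C(\bar s-\sigma).
\]
Integrate in $t$ and use $|\bar s|\leq C$.
\end{proof}

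\begin{prop}\label{obstruction}
Let $V$ be a closed oriented $4$-manifold with $b^+(V)\geq2$, $c_1^2(V)>0$ and a basic class. Let $M=V\#Y\#k\cpb$, where $Y$ is a rational homology $4$-sphere and $k\geq0$. Then $\yy(M)<0$. If $c_1^2(M)<\frac23c_1^2(V)$, then $M$ carries no non-singular solution.
\end{prop}

\begin{proof}
Let $a$ be a basic class of $V$. For any metric on $M$,
\[
((a+e)^+)^2+((a-e)^+)^2\geq2(a^+)^2\geq2a^2\geq2c_1^2(V).
\]
By (b), both inequalities in (c) therefore hold on $M$ with $c_1^2(V)$ in place of $(a^+)^2$. A unit-volume Yamabe minimizer has constant scalar curvature, which is non-positive by (a). The first inequality thus gives $\yy(M)\leq-4\pi\sqrt{2c_1^2(V)}<0$. The second, together with the Gauss--Bonnet and signature formulas, gives
\[
c_1^2(M)=\frac1{4\pi^2}\int\Big(2|W^+|^2+\frac{s^2}{24}-\frac{|\ro|^2}2\Big)d\mu
\geq\frac23c_1^2(V)-\frac1{8\pi^2}\int|\ro|^2d\mu .
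\]
By Lemma \ref{flow}, the last integral takes arbitrarily small values along a non-singular solution.
\end{proof}

\section{Branched double covers of complex surfaces}

Call a $4$-manifold \emph{completely decomposable} if it is diffeomorphic to a connected sum of copies of $\bcp^2$ and $\cpb$. We write $\cong$ for orientation-preserving diffeomorphism. We first record three general theorems about closed oriented smooth $4$-manifolds.

\begin{thm}[Hambleton--Kreck {\cite[Theorem C]{hk}}]\label{hk}
Two such manifolds with the same finite cyclic fundamental group, isomorphic intersection forms and non-spin universal covers are homeomorphic.
\end{thm}

\begin{thm}[Wall \cite{wall}]\label{wall}
If $M$ is simply connected, there is an integer $w(M)\geq1$ such that $M\#\,w(M)(\bcp^2\#\cpb)$ is completely decomposable.
\end{thm}

Let $T\subset M$ be a torus of square zero and $J\subset S^3$ a knot. A \emph{knot surgery} $M_J$ is obtained by replacing a tubular neighbourhood $\nu T$ with $S^1\times(S^3\setminus\nu J)$, so that the longitude of $J$ is glued to the meridian of $T$.

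\begin{thm}[Fintushel--Stern \cite{fs-knot}, in the form of {\cite[Lecture 3]{fs-six}}]\label{knot}
Suppose that $b^+(M)\geq2$, that $[T]\neq0$, and that $M$ and $M\setminus T$ are simply connected. Then $M_J$ is homeomorphic to $M$, and in the group ring of $H_2(M;\ZZ)$ we have $SW_{M_J}=SW_M\cdot\Delta_J(t^2)$. Here $t$ corresponds to $[T]$ and $\Delta_J$ is the symmetrized Alexander polynomial.
\end{thm}

Let $F$ be a closed connected oriented surface of genus $g$. Embed $F\times D^2$ in $M_1$ preserving orientation, and in $M_2$ reversing it. The \emph{fibre sum} $M_1\#_FM_2$ is formed by deleting the interiors of the two images and identifying their boundaries. The next lemma is Mandelbaum's \cite{man}. We prove it in order to make clear that the embedding in $M_1$ is arbitrary.

\begin{lem}\label{sum}
Let $M_1,M_2$ be simply connected, with $M_1$ non-spin. Let $E\subset M_2$ be a sphere of square $-1$ meeting $F$ transversally in one point, and let $M_2'$ be the result of blowing down $E$. Then
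\[
(M_1\#_FM_2)\#\bcp^2\cong M_1\#M_2'\#\,2g(\bcp^2\#\cpb).
\]
\end{lem}

\begin{proof}
After an isotopy, $E$ meets $F\times D^2$ in $\{x\}\times D^2$. Write $F=F_0\cup F_1$, where $F_1$ is a disc around $x$ and $F_0$ is the closure of its complement. Let $Q$ be obtained by deleting only the interior of $F_0\times D^2$ from $M_1$ and $M_2$ and identifying the boundaries. In $Q$ the two copies of $F_1\times D^2$ form a neighbourhood $\Sigma\times D^2$ of a sphere $\Sigma$. Replacing this neighbourhood by $B^3\times S^1$ identifies the two copies of $F_1\times S^1$. So surgery on $\Sigma$ turns $Q$ into $M_1\#_FM_2$.

The spheres $\Sigma,E\subset Q$ have squares $0,-1$ and meet once. A neighbourhood of their union is thus a punctured copy of the twisted bundle $S^2\wt\times S^2=\bcp^2\#\cpb$, with fibre $\Sigma$ and section $E$. Hence $Q\cong Q_0\#(S^2\wt\times S^2)$ for some $Q_0$. Surgery on a fibre turns $S^2\wt\times S^2$ into $S^4$, so $Q_0\cong M_1\#_FM_2$. Therefore blowing down $E$ in $Q$ gives $(M_1\#_FM_2)\#\bcp^2$.

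Since $E$ misses $F_0\times D^2$, the same manifold is obtained by gluing the complements of $F_0\times D^2$ in $M_1$ and $M_2'$. Now $F_0\times D^2$ is a ball with $2g$ one-handles. Deleting the two balls and gluing produces $M_1\#M_2'$. In this sum the two copies of each one-handle form an $S^1\times B^3$, and deleting them and gluing is a surgery on a circle. In a simply connected non-spin $4$-manifold, each such surgery amounts to a connected sum with $\bcp^2\#\cpb$ \cite[\S5.2]{gs}.
\end{proof}

Now let $S$ be a smooth projective surface, $L$ an ample line bundle, and $u$ a section of $2L$ with smooth zero divisor. Let $\pi:S[L]\to S$ be the double cover $\{y^2=u\}$ in the total space of $L$. The admissible $u$ form a connected set, so the diffeomorphism type of $S[L]$ does not depend on $u$. By \cite[V.22]{bpv}, we have $K_{S[L]}=\pi^*(K_S+L)$ and
\begin{equation}\label{inv}
c_1^2(S[L])=2(K_S+L)^2,\qquad \chi_h(S[L])=2\chi_h(S)+g(L)-1,
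\end{equation}
where $g(L)=1+\frac12L\cdot(K_S+L)$.

\begin{prop}\label{double}
Let $S$ be simply connected, let $L$ be ample and base point free, and put $P=S[L]$.
\begin{itemize}
\item[1.] $P$ is simply connected. It is non-spin if $(K_S+L)\cdot A$ is odd for some $A\in H_2(S;\ZZ)$.
\item[2.] If $g(L)\geq w(S)$, then $P\#\bcp^2$ is completely decomposable. Moreover, $P$ contains a torus $T$ of square zero, with $[T]\neq0$ and $P\setminus T$ simply connected, such that for every knot $J$ there is a knot surgery $P_J$ along $T$ with $P_J\#\bcp^2$ completely decomposable.
\end{itemize}
\end{prop}

\begin{proof}
\emph{The splitting.} Two general sections $u_0,u_\infty$ of $L$ vanish on smooth connected curves of genus $g=g(L)$. These meet transversally in $n=L^2>0$ points, at which $u\neq0$. Blowing up these points gives $\hat S=S\#n\cpb$ and a fibration $f=u_0/u_\infty:\hat S\to\bcp^1$. The values $0$ and $\infty$ are regular, and each exceptional sphere is a section. Fix one such sphere $E$ and a regular fibre $F$.

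For small $t\neq0$, the surface $\{y^2=u_0u_\infty+t^2u\}$ is smooth, hence diffeomorphic to $P$. For $t=0$ it has $n$ ordinary double points, and its minimal resolution is
\[
\{(x,z)\in\hat S\times\bcp^1 : f(x)=z^2\}.
\]
By Atiyah's simultaneous resolution of ordinary double points \cite{ati}, this resolution is diffeomorphic to the nearby smooth surfaces, and so to $P$.

Choose a disc $\Omega\subset\bcp^1$ of regular values with $0$ and $\infty$ in its interior, and let $N$ be the closure of $\hat S\setminus f^{-1}(\Omega)$. Under $z\mapsto z^2$, the preimage of $\Omega$ is an annulus and the preimage of its complement consists of two discs. Hence
\begin{equation}\label{split}
P\cong N\cup(F\times S^1\times[0,1])\cup N\cong\hat S\#_F\hat S .
\end{equation}

\emph{Part 1.} The group $\pi_1(N)$ is normally generated by a meridian of $F$, which bounds the disc $E\cap N$. So $N$ is simply connected, and by (\ref{split}) so is $P$. The class $A'=A-(L\cdot A)E$ has $A'\cdot F=0$. As $F$ is connected, $A'$ is represented by a surface in $N\subset P$. Its square is $A^2-(L\cdot A)^2\equiv(K_S+L)\cdot A\pmod 2$.

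\emph{Part 2.} Since $g\geq1$, there are simple closed curves $\gamma,\delta\subset F$ crossing exactly once. In (\ref{split}), take the square-zero torus $T=\gamma\times S^1\times\{\frac12\}$. The annulus $\delta\times\{pt\}\times[0,1]$ meets $T$ transversally in one point, and its boundary circles bound singular discs in the two copies of $N$. The resulting singular sphere shows that $[T]\neq0$ and that the meridian of $T$ is null-homotopic in $P\setminus T$. Hence $P\setminus T$ is simply connected.

Regard the first summand in (\ref{split}) as
\[
\hat S=N\cup(F\times S^1\times[0,1])\cup(F\times D^2).
\]
The last two pieces form the product of $F$ with a larger disc. The part of this product lying over an annular neighbourhood of $\gamma$ is $\gamma\times B^3$, and in it $T=\gamma\times O$ for an unknot $O\subset B^3$.

Define $P_J$ by replacing $\gamma\times\nu O$ with $\gamma\times(S^3\setminus\nu J)$. We use the identity on $\gamma$, and glue the longitude and meridian of $J$ to the meridian and longitude of $O$, respectively. The exterior of $O$ in $S^3$ is a solid torus in which the longitude of $O$ bounds a disc. So $(S^3\setminus\nu O)\cup(S^3\setminus\nu J)\cong S^3$, and therefore $(B^3\setminus\nu O)\cup(S^3\setminus\nu J)\cong B^3$. The last diffeomorphism may be taken to be the identity on the boundary, because diffeomorphisms of $S^2$ extend over $B^3$.

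Thus the surgery, which takes place away from $F\times D^2$, does not change the diffeomorphism type of the first summand. In other words, $P_J$ is again a fibre sum $\hat S\#_F\hat S$, in which only the first embedding of $F\times D^2$ has changed. Lemma \ref{sum} applies to both $P$ and $P_J$, and gives
\[
P\#\bcp^2\cong P_J\#\bcp^2\cong S\#S\#\,2g\,\bcp^2\#(2g+2n-1)\cpb .
\]
This is completely decomposable because $g\geq w(S)$.
\end{proof}

\section{Proof of Theorem \ref{main-A}}

Fix $d\geq2$ and put
\[
h=16d^2-24d+11,\qquad b=1+\frac{6m(m+2d-2)}{h},
\]
where $m$ is a large odd multiple of the odd number $h\geq27$. For each such $m$ we construct $X$ and a family $Z_j$. We shall find that $\chi_h(X)=hb+1$, so different values of $m$ give non-homeomorphic manifolds $X_i$.

\medskip\noindent
\emph{Step 1: the surface $X$.} Let the $d$-th roots of unity act on $(\bcp^1)^3$ by $[x_0:x_1]\mapsto[x_0:\zeta x_1]$ in each factor. Every $\zeta\neq1$ fixes the same eight points and no others. The eight invariant monomials $(x_\alpha y_\beta z_\gamma)^{2d}$, $\alpha,\beta,\gamma\in\{0,1\}$, have no common zero. By Bertini's theorem, a general linear combination of them defines a smooth invariant surface $S$ missing the fixed points. So $\ZZ_d$ acts freely on $S$.

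Let $H=\OO(1,1,1)|_S$. By the Lefschetz hyperplane theorem, $S$ is simply connected and some $A\in H_2(S;\ZZ)$ has $H\cdot A=1$. We have $H^2=12d$, and adjunction gives
\[
K_S=(2d-2)H,\qquad \chi_h(S)=1+(2d-1)^3=\tfrac12d(h+1).
\]
The action is linear in the coordinates, so $H$ descends to an ample line bundle $H_0$ on $S_0=S/\ZZ_d$. For large $m$ the system $|2mH_0|$ has a smooth member, and we put $X=S_0[mH_0]$.

Pulling back to $S$ shows that $S[mH]$ is an unbranched regular $\ZZ_d$-cover of $X$. By Proposition \ref{double} it is simply connected, and it is non-spin because $(K_S+mH)\cdot A=m+2d-2$ is odd. Hence $\pi_1(X)=\ZZ_d$ and $\wt X=S[mH]$. Both $\wt X$ and $X$ have ample canonical class. Dividing (\ref{inv}) by $d$, we get
\begin{equation}\label{X}
c_1^2(X)=24(m+2d-2)^2,\qquad \chi_h(X)=h+1+6m(m+2d-2)=hb+1 .
\end{equation}
For large $m$ we have $g(mH)\geq w(S)$, so $\wt X\#\bcp^2$ is completely decomposable.

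\medskip\noindent
\emph{Step 2: the surface $V$.} Let $R=(\bcp^1\times\bcp^1)[\OO(h,1)]$, with projection $\pi$. This surface does not depend on $m$. It is simply connected by Proposition \ref{double}, and it has $K_R=\pi^*\OO(h-2,-1)$ and $\chi_h(R)=1$. Put $L=\pi^*\OO(1,b)$, which is ample and base point free, and let $V=R[L]$. Then $K_R+L=\pi^*\OO(h-1,b-1)$ and $g(L)=hb$. So $V$ is simply connected, $K_V$ is ample, and (\ref{inv}) gives
\begin{equation}\label{V}
c_1^2(V)=8(h-1)(b-1),\qquad\chi_h(V)=hb+1 .
\end{equation}
In particular $b^+(V)=b^+(X)=2hb+1$. By (\ref{X}) and (\ref{V}), for large $m$,
\begin{equation}\label{ratio}
\frac{c_1^2(V)}{c_1^2(X)}=2\cdot\frac{h-1}{h}\cdot\frac{m}{m+2d-2}>\frac32 .
\end{equation}
Thus $0<c_1^2(X)<c_1^2(V)<8\chi_h(X)$. Consequently $\tau(X)<0$ and $2\chi(X)>3|\tau(X)|$.

For large $m$ we also have $hb\geq w(R)$. Let $V_j$ be the knot surgery of $V$ given by Proposition \ref{double} for the $(2,2j+1)$ torus knot. Then $V_j\#\bcp^2$ is completely decomposable. The Alexander polynomial of this knot has $2j+1$ non-zero terms. The classes $K_V$ and $[T]$ are linearly independent, since $K_V^2>0=T^2$. By (a) and Theorem \ref{knot}, $V_j$ is homeomorphic to $V$ and has $2(2j+1)$ basic classes.

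\medskip\noindent
\emph{Step 3: the manifolds $Z_j$.} Let $\Lambda$ be the lens space $L(d,1)$ with an open ball removed, and let $Y_d=\partial(\Lambda\times D^2)$ (cf.\ \cite{ue}). The universal cover $\wt\Lambda$ is $S^3$ with $d$ balls removed, so $\wt\Lambda\times D^2$ is a boundary sum of $d-1$ copies of $S^2\times B^3$. Its boundary $\#(d-1)(S^2\times S^2)$ is therefore the universal cover of $Y_d$. It follows that $\pi_1(Y_d)=\ZZ_d$ and $\chi(Y_d)=2$, so $Y_d$ is a rational homology sphere. Define
\[
Z_j=V_j\#Y_d\#k\cpb,\qquad k=c_1^2(V)-c_1^2(X)>0 .
\]
Then $Z_j$ and $X$ have the same $\pi_1$, $c_1^2$ and $\chi_h$. Hence they have the same $\chi$, $\tau$ and $b^\pm$, and so do their universal covers.

\medskip\noindent
\emph{Step 4: properties 2 and 3.} The inequality $2\chi>3|\tau|$ was checked in Step 2. Proposition \ref{obstruction}, applied to $X=X\#S^4$, gives $\yy(X)<0$. Since $K_X$ is ample, $X$ has a K\"ahler--Einstein metric by the theorem of Aubin and Yau \cite{aub,yau}, and this is a non-singular solution. By (\ref{ratio}), $c_1^2(Z_j)<\frac23c_1^2(V_j)$. So Proposition \ref{obstruction} shows that $\yy(Z_j)<0$ and that $Z_j$ carries no non-singular solution.

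\medskip\noindent
\emph{Step 5: property 1.} The universal covers of $X$ and $Z_j$ are non-spin, the latter because $k>0$. A class of odd square in the universal cover projects to a class on which $w_2$ is non-zero. So the intersection forms of $X$ and $Z_j$ are odd. They are indefinite, of equal rank and signature, and hence isomorphic. By Theorem \ref{hk}, $X$ and $Z_j$ are homeomorphic. By Step 4, they are not diffeomorphic.

By (a) and (b), the number of basic classes of $Z_j$ is finite and at least $2(2j+1)$. Pass to a subsequence along which this number strictly increases. Since $\tau\neq0$, any diffeomorphism between two of the $Z_j$ would preserve orientation. So they are pairwise non-diffeomorphic.

\medskip\noindent
\emph{Step 6: properties 4 and 5.} Using $(S^2\times S^2)\#\cpb\cong\bcp^2\#2\cpb$, we obtain
\[
\wt{Z_j}\cong dV_j\#(d-1)(S^2\times S^2)\#\,dk\,\cpb\cong dV_j\#(d-1)\bcp^2\#(dk+d-1)\cpb .
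\]
As $d\geq2$, there is a summand $\bcp^2$. The sum $V_j\#\bcp^2$ is completely decomposable and again has a summand $\bcp^2$, so the $d$ copies of $V_j$ can be decomposed one after another. Hence $\wt{Z_j}$ is completely decomposable, which is property 4.

The manifolds $\wt X\#\bcp^2$ and $\wt{Z_j}\#\bcp^2$ are completely decomposable and have the same $b^\pm$, so they are diffeomorphic. Finally, $\wt{Z_j}$ has a metric of positive scalar curvature, being a connected sum of manifolds that do. By (a), $\wt X$ has none. This proves property 5 and completes the proof. \hfill$\Box$

\bigskip\noindent
{\bf Remark.} The deck transformations of the $\wt{Z_j}$ give infinitely many inequivalent free $\ZZ_d$-actions on one connected sum of copies of $\bcp^2$ and $\cpb$, none of which preserves a non-singular solution. Theorem B of \cite{is} is the separate assertion that such actions exist throughout a region of the $(\chi_h,c_1^2)$-plane. We do not reprove it here.

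\end{document}
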